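\documentclass[aps,pre,amsmath,amssymb,nofootinbib,notitlepage,a4paper]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\s}{\sigma}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\bvp}{\overline{\varphi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\alpha_{\rm d}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cR}{{\cal R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A layered bias delays the clustering of random hypergraph bicolorings\\ by a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clustering (or dynamic) transition of a random Constraint Satisfaction Problem depends on the measure placed on its solutions. For the bicoloring of $k$-uniform random hypergraphs the uniform measure clusters at a density of constraints asymptotic to $2^{k-1}\ln k/k$, and the biases whose large $k$ behavior is known only affect the corrections to this scale. We construct a bias that changes the leading term. Its interactions stay inside the hyperedges, but it breaks the symmetry between the two colors and arranges a small fraction of the vertices in ordered layers. For every $\kappa<\sqrt{3/2}$ and $k$ large enough we prove that such a measure has no long-range point-to-set correlations up to the density $\kappa\,2^{k-1}\ln k/k$. The proof covers the tree reconstruction problem and the Gibbs measure of the finite random hypergraph.
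\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A random Constraint Satisfaction Problem (CSP) is obtained by drawing $M=\alpha N$ local constraints on $N$ discrete variables. In the bicoloring of random hypergraphs each constraint selects $k$ Ising spins and forbids them to be all equal. At large $k$ solutions exist up to $\alpha\sim2^{k-1}\ln2$~\cite{AM}, but the uniform measure on them splits into clusters at a much lower density~\cite{KMRSZ,AC}. This dynamic threshold $\ad$ is defined by the appearance of long-range point-to-set correlations, which are computed from a reconstruction problem on a tree~\cite{MM} and which slow down local reversible dynamics~\cite{MS}. For the uniform measure
\begin{equation}
\ad=\frac{2^{k-1}}{k}\left(\ln k+\ln\ln k+\gamma+o(1)\right) .
\label{eq_scale}
\end{equation}
The leading term was proved in~\cite{MRT}, and the value $\gamma\approx0.871$ was computed in~\cite{BS1}. The analogous expansion for $k$-SAT has recently been proved~\cite{WYYZ}, and a simulated annealing algorithm has been shown to sample the solutions of that problem up to this threshold~\cite{GSZ}.

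One can try to postpone the transition by giving unequal weights to the solutions, an idea explored in various forms in~\cite{BDSZ,BILSZ,MSSZ,ZZ,CR,ABR}. Budzynski, Ricci-Tersenghi and Semerjian~\cite{BRS} gave each hyperedge a weight depending on its number of spins of each color, symmetrically in the two colors. They found numerically that $\ad$ increases for $k=4,5,6$. They also showed that no bias of this form can exceed
\begin{equation}
\frac{2^{k-1}}{k}\left(\ln k+\sqrt{2\ln2}\,\sqrt{\ln k}+O(\ln\ln k)\right).
\label{eq_BRS}
\end{equation}
Budzynski and Semerjian~\cite{BS2} then computed, with the cavity method on regular hypergraphs, that the bias of~\cite{BRS} does not improve on (\ref{eq_scale}), while a bias coupling neighboring hyperedges raises $\gamma$ to about $0.977$. To our knowledge this is the largest gain obtained so far at large $k$. Whether a local bias can modify the leading order was left open.

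We show here that it can. For every $\kappa<\sqrt{3/2}\approx1.22$ and all large $k$ we construct a Gibbs measure, supported on the whole set of solutions, for which
\begin{equation}
\ad\ \ge\ \kappa\,\frac{2^{k-1}\ln k}{k}\ .
\end{equation}
As in~\cite{BRS} the interactions do not extend beyond one hyperedge. The bound (\ref{eq_BRS}) is avoided because two of its hypotheses are dropped: the weights are not invariant under the exchange of the colors, and they depend on a partition of the vertices into blocks, fixed before the hypergraph is drawn. The result is rigorous.

The mechanism is the following. In a uniform solution a vertex is forced to its color by a Poisson number of hyperedges, of mean about $\alpha k/2^{k-1}=\kappa\ln k$. Correlations decay when a typical hyperedge contains many unforced vertices, which requires $\kappa\le 1$. A magnetization of order $1/k$ splits this mean into $\kappa_-\ln k$ for the $+$ spins and $\kappa_+\ln k$ for the $-$ spins, with $\kappa_+\kappa_-=\kappa^2$. We take $\kappa_-<1$, and relieve the more constrained $-$ spins by means of a sequence of small blocks, called layers, in which $-$ spins are rare. Once a distant observer is unable to locate the $-$ spins of the first layers, a hyperedge that looks entirely $+$ may still be satisfied by one of them. The constraint is thereby softened, and this hides the $-$ spins of the next layer. The loss of information propagates through the layers and finally reaches the remaining vertices.

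Several ingredients have precedents. Repairing violated constraints with rare flips of unforced variables is the principle of the algorithm of~\cite{Fix}, and ordering the vertices is the basis of the greedy colorings of~\cite{Pl,CK}. The progression through the layers resembles the whitening process of~\cite{BDSZ} and the decoding wave of spatially coupled codes~\cite{KRU}. Our proof on the tree has the two stages of~\cite{Sly,MRT}, a nonlinear decay followed by a linear contraction. The passage to finite hypergraphs relies on the second moment method and on planting, as in~\cite{AC,GM,CKM}.

Section~\ref{sec_def} defines the measure and states the results. Section~\ref{sec_tools} gives two general bounds on the reconstruction recursion, which Section~\ref{sec_largek} applies in the large $k$ limit. Finite hypergraphs are treated in Section~\ref{sec_finite}, and open questions are collected in Section~\ref{sec_discussion}.

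\section{Definition of the model and main results}
\label{sec_def}

\subsection{Definition of the model}

The hypergraph $G$ has $N$ vertices and $M=\lfloor\alpha N\rfloor$ hyperedges, which are independent uniform $k$-subsets of the vertices. We write $d=\alpha k$. Each vertex $i$ has a spin $\s_i=\pm$ and a deterministic type $t_i\in\{1,\dots,J+1\}$, the block of type $t$ containing $f_tN+O(1)$ vertices. We consider measures of the form
\begin{equation}
\mu(\us)=\frac1Z\prod_{i=1}^N\pi_{t_i}(\s_i)\prod_{a=1}^M\w(\us_{\partial a})\ ,\qquad
\pi_t(-)=p_t\ ,\quad\pi_t(+)=1-p_t\ .
\label{eq_mu}
\end{equation}
Here $\partial a$ is the set of vertices of the hyperedge $a$, and $\w$ is a symmetric function of their $k$ pairs (type, spin). It will vanish exactly on the monochromatic configurations, so that the support of $\mu$ is the set of proper bicolorings of $G$.

\subsection{The layered bias}

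For $a,b\ge0$ let $K(a,b)=a\ln(a/b)-a+b\ge 0$, with $K(0,b)=b$. This is the Kullback--Leibler divergence between Poisson laws of means $a$ and $b$. A \emph{profile} consists of three positive constants $T,\kappa_+,\kappa_-$ and of a non-decreasing function $\vp$ on $[0,T]$, with $\vp(0)=0$, $\vp(T)=1$ and $\vp(c)/c$ bounded away from $0$ and $\infty$. We set
\begin{equation}
\bvp(c)=\int_0^c\vp(u)\,e^{u-c}\,\dd u\ ,\qquad\kappa=\sqrt{\kappa_+\kappa_-}\ ,
\end{equation}
and call the profile \emph{admissible} if
\begin{equation}
\sup_{0\le c\le T}\left[\kappa_+e^{c}K(\vp(c),\bvp(c))+\kappa_-e^{-c}\right]=1-4\ve
\qquad\text{with }\ve>0\ .
\label{eq_admissible}
\end{equation}
From now on an admissible profile is fixed, $k$ is large, and $\alpha\le\kappa2^{k-1}\ln k/k$. Until Section~\ref{sec_finite} the symbols $O$ and $o$ refer to $k\to\infty$, with constants that depend only on the profile. Define
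\begin{equation}
J=\lceil\ln k\rceil\ ,\qquad\Delta=\frac TJ\ ,\qquad q=\frac{(\ln k)^2}{k}\ ,\qquad
\delta=(\ln k)^{-5}\ ,\qquad\zeta=(0.6)^k\ .
\end{equation}

The types $1,\dots,J$ are the \emph{layers}. Each has $p_t=q$ and $f_t=f_0$, where $f_0q=\Delta/(2k)$. Together they occupy a fraction $f=T/(2\ln^2k)$ of the vertices. The remaining type $B=J+1$ is the \emph{bulk}. We choose $p_B=\frac12+O(f)$ so that the overall densities $\rho_\pm=\sum_tf_t\pi_t(\pm)$ of the two colors are
\begin{equation}
\rho_\pm=\frac12\pm\frac1{4k}\ln\frac{\kappa_+}{\kappa_-}\ .
\end{equation}
It follows that, uniformly for bounded $z$,
\begin{equation}
d\left(\rho_\pm+\frac z{2k}\right)^{k-1}\le(\kappa_\pm e^z+o(1))\ln k\ .
\label{eq_rates}
\end{equation}

The profile is discretized into the non-decreasing sequence
\begin{equation}
\vp_0=0\ ,\qquad\vp_1=\delta^2\ ,\qquad\vp_j=\vp((j-1)\Delta)\quad\text{for }2\le j\le B\ ,
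\end{equation}
which ends with $\vp_B=1$. In a hyperedge let $\ell$ be the largest type carrying a $-$ spin, with $\ell=0$ if there is none. We call the hyperedge \emph{ordinary} if at least $0.9k$ of its vertices are in the bulk, and \emph{exceptional} otherwise. If one type is fixed and the other $k-1$ are drawn independently from $(f_t)$, the hyperedge is exceptional with probability at most $2^kf^{0.1k-1}\le8^{-k}$. The bare weight is
\begin{equation}
\w^0=\begin{cases}
\vp_\ell\ \I[\text{not all spins are }-]&\text{on ordinary hyperedges,}\\
\I[\text{the spins are not all equal}]&\text{on exceptional hyperedges.}
\end{cases}
\label{eq_bare}
\end{equation}
An ordinary hyperedge thus has weight $1$ whenever its bulk vertices carry both colors. It is penalized when its only $-$ spins lie in low layers. We finally add small one-body terms, whose role is to make the replica symmetric solution explicit.

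\begin{lemma}
\label{lem_fields}
For each multiset of $k$ types there is a function $\xi=\sum_{i=1}^k\xi_{t_i}(\s_i)$ such that $\w=\w^0e^\xi$ satisfies
\begin{equation}
\sum_{(\s_j)_{j\ne i}}\w(\s_1,\dots,\s_k)\prod_{j\ne i}\pi_{t_j}(\s_j)=1
\qquad\text{for all }i\text{ and }\s_i\ .
\label{eq_flat}
\end{equation}
Moreover $|\xi|\le\zeta$ on ordinary hyperedges and $|\xi|\le\ln2$ on exceptional ones.
\end{lemma}

\noindent\emph{Proof.} Under the product of the $\pi_{t_i}$, and conditionally on any one spin, the mean of $1-\w^0$ is at most $\theta$, where $\theta=2(0.51)^{0.9k-1}$ in the ordinary case and $\theta=2(1-q)^{k-1}$ in the exceptional one. Consider the compact convex set of families $(\widetilde\pi_t)$ of laws on $\{\pm\}$ with $|\ln(\widetilde\pi_t/\pi_t)|\le4\theta$. Let $A_{t_i}(\s_i)$ be the conditional mean of $\w^0$ given $\s_i$ under the product of the $\widetilde\pi_{t_j}$. Since $e^{4k\theta}\le2$, it lies in $[1-2\theta,1]\subset[e^{-4\theta},1]$. The continuous map that replaces $\widetilde\pi_t$ by the law proportional to $\pi_t/A_t$ therefore preserves the set, and it has a fixed point by Brouwer's theorem. At this point the law proportional to $\w^0\prod_i\widetilde\pi_{t_i}$ has marginals $\pi_{t_i}$. Its density $\w$ with respect to $\prod_i\pi_{t_i}$ satisfies (\ref{eq_flat}) and has the required form, with $|\xi|\le4(k+1)\theta$. This gives both bounds, as $0.51^{0.9}<0.55$ and $(1-q)^{k-1}=e^{-(1-o(1))\ln^2k}$. \hfill$\square$

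This completes the definition of $\mu$. Note that $0\le\w\le2$ and that the weights do not depend on $\alpha$.

\subsection{The reconstruction problem}

By (\ref{eq_flat}) the Belief Propagation equations of (\ref{eq_mu}) are solved, on any hypergraph, by the messages $\pi_{t_i}$ from vertices to hyperedges and by uniform messages in the other direction. The corresponding Bethe free-entropy is zero.

This solution describes a broadcast process on a Galton--Watson hypertree. Each vertex has a Poisson number, of mean $d$, of descendant hyperedges. Each of these contains $k-1$ children with independent types drawn from $(f_t)$. Given the spin $\s$ of the parent, the spins of the children have law $\w(\s,\s_1,\dots,\s_{k-1})\prod_i\pi_{t_i}(\s_i)$.

Give the root the type $t$ and a spin drawn from $\pi_t$. An observer sees the tree and its types down to generation $n$, and the spins of that generation. Let $\eta$ be the posterior probability that the root is $-$, and define
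\begin{equation}
x_{t,n}=\frac{\E(\eta-p_t)^2}{p_t(1-p_t)}\in[0,1]\ .
\label{eq_x}
\end{equation}
Additional observations can only increase the right-hand side, and the Markov property makes $x_{t,n}$ non-increasing in $n$. The dynamic threshold $\ad$ is the infimum of the densities for which some $x_{t,n}$ does not tend to zero. This is the definition of~\cite{BRS,BS2}, namely the existence of a non-trivial solution of the one-step replica symmetry breaking equations at Parisi parameter $1$~\cite{MM}.

On the finite hypergraph the point-to-set correlation function is
\begin{equation}
C_n(G)=\frac1N\sum_{i=1}^N{\rm Var}_\mu\Big(\E_\mu\big[\s_i\,\big|\,\s_j,\ {\rm dist}(i,j)\ge n\big]\Big)\ .
\end{equation}

\subsection{Main results}

\begin{theorem}
\label{th_tree}
Fix an admissible profile. For all large enough $k$ and all $\alpha\le\kappa2^{k-1}\ln k/k$,
\begin{equation}
\max_tx_{t,n}\le2^{J-n}\qquad\text{for all }n\ge J+2\ .
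\end{equation}
In particular $\ad\ge\kappa2^{k-1}\ln k/k$. There are admissible profiles with $\kappa$ arbitrarily close to $\sqrt{3/2}$.
\end{theorem}

\begin{theorem}
\label{th_graph}
Under the same hypotheses, let $N\to\infty$ with $k$ and $\alpha$ fixed. Then $N^{-1}\ln Z$ tends in probability to its replica symmetric value $0$. For each fixed $n\ge J+2$ one has $C_n(G)\le2^{J-n}+o(1)$ with high probability.
\end{theorem}

\section{On the decay of correlations along the tree}
\label{sec_tools}

Let $\E_0$ be the average over $k-1$ independent children, each with a type drawn from $(f_t)$, a spin drawn from $\pi_t$, and an observation of its own subtree. We denote by $\Pp_0$ the corresponding law and by $\eta_i$ the posterior probability that the $i$-th child is $-$. For a root of given type and of spin $\s$ define
\begin{equation}
L_\s=\E_0[\w(\s,\s_1,\dots,\s_{k-1})\,|\,\text{types and observations}]\ .
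\end{equation}
Given $\s$, the observations made through the hyperedges of the root form a Poisson process. We call its law $P_\s$. Its intensity is $\nu_\s=dL_\s\Pp_0$, of total mass $d$ for both values of $\s$ by (\ref{eq_flat}). The likelihood ratio $\Lambda=\dd P_-/\dd P_+$ is therefore the product of $L_-/L_+$ over the points of the process. If $p$ is the prior of the root, Bayes' formula gives for the quantity (\ref{eq_x})
\begin{equation}
1-x=\int\frac{\dd P_-}{1-p+p\Lambda}\ ,\qquad
x=p(1-p)\int\frac{(\dd P_+-\dd P_-)^2}{(1-p)\,\dd P_++p\,\dd P_-}\ .
\label{eq_bayes}
\end{equation}
We shall use the first expression when the correlations are strong, and the second when they are weak.

\subsection{An upper tail for the likelihood ratio}

\begin{lemma}
\label{lem_tail}
Let $\cE$ be a set of observations of one hyperedge, outside which $L_-\le RL_+$ for some $R>1$. Let $D=d\,\E_0[K(L_-,L_+);\cE^c]$. For $0<s\le1/\ln R$ and any $u$,
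\begin{equation}
P_-(\ln\Lambda>u)\le\nu_-(\cE)+\exp\Big(-s\big[u-D-\nu_+(\cE)-s(2+\ln R)D\big]\Big)\ .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} The process has a point in $\cE$ with probability at most $\nu_-(\cE)$. Otherwise $\ln\Lambda$ is the sum of $z=\ln(L_-/L_+)$ over the points in $\cE^c$. The exponential moment of order $s$ of this sum is $\exp\int_{\cE^c}(e^{sz}-1)\,\dd\nu_-$, and $e^{sz}-1\le sz+s^2z^2$ because $sz\le1$. The two intensities have the same mass, so
\[
\int_{\cE^c}z\,\dd\nu_-=D+\nu_+(\cE)-\nu_-(\cE)\ .
\]
Furthermore $K(L_-,L_+)=L_-(z-1+e^{-z})\ge L_-z^2/(2+\max(z,0))$, whence $\int_{\cE^c}z^2\dd\nu_-\le(2+\ln R)D$. Markov's inequality concludes. \hfill$\square$

\subsection{A polynomial bound}

Let $\chi_t(\s)=(\I[\s=-]-p_t)/\sqrt{p_t(1-p_t)}$. For a root of type $t$ and spin $\s$, and given types of the children, expand $\w(\s,\cdot)$ in the orthonormal basis $\prod_{i\in S}\chi_{t_i}(\s_i)$, with $S\subset\{1,\dots,k-1\}$. The coefficients $\widehat\w_\s(S)$ satisfy $\widehat\w_\s(\emptyset)=1$. Suppose that a child of type $t'$ is observed through any channel for which (\ref{eq_x}) equals $x_{t'}$. The conditional mean of $\chi_{t'}$ is then centered with variance $x_{t'}$, and independence gives
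\begin{equation}
\E_0(L_\s-1)^2=F_{t,\s}(x_1,\dots,x_B)\ ,\qquad
F_{t,\s}(x)=\E_{\rm types}\sum_{S\ne\emptyset}\widehat\w_\s(S)^2\prod_{i\in S}x_{t_i}\ .
\label{eq_F}
\end{equation}
This polynomial has non-negative coefficients and no constant term.

\begin{lemma}
\label{lem_poly}
For all $t$ and $n$, \ $x_{t,n+1}\le4d\sum_{\s=\pm}F_{t,\s}(x_{1,n},\dots,x_{B,n})$.
\end{lemma}

\noindent\emph{Proof.} The second formula in (\ref{eq_bayes}) gives
\[
x\le\int\frac{(\dd P_+-\dd P_-)^2}{\dd P_++\dd P_-}\le2\int\big(\sqrt{\dd P_+}-\sqrt{\dd P_-}\big)^2 .
\]
For Poisson processes the last integral equals $2(1-e^{-h/2})\le h$, where $h=d\,\E_0(\sqrt{L_+}-\sqrt{L_-})^2$. Finally $(\sqrt{L_+}-\sqrt{L_-})^2\le2\sum_\s(\sqrt{L_\s}-1)^2\le2\sum_\s(L_\s-1)^2$. \hfill$\square$

\section{Large $k$ asymptotics}
\label{sec_largek}

This section proves Theorem~\ref{th_tree}.

\subsection{The propagation through the layers}

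\begin{lemma}
\label{lem_layer}
Let $1\le j\le B$ and suppose that $x_{t,n}\le\delta$ for all $t<j$. Then $x_{j,n+1}\le\delta$ if $j\le J$, and $x_{B,n+1}\le1-k^{-1+\ve}$ if $j=B$.
\end{lemma}

\noindent\emph{Proof.} The root has type $j$, and we put $c=(j-1)\Delta$. We help the observer by revealing the spins of all the children of the root whose type is at least $j$. For these children $\eta_i\in\{0,1\}$. For a child of type $t<j$ the hypothesis gives
\begin{equation}
\E\eta_i=q\ ,\qquad\E\eta_i^2\le q^2+q\delta\le2\delta q\ .
\label{eq_hidden}
\end{equation}
Let $L^0_\s$ be defined as $L_\s$, with $\w^0$ in place of $\w$. On ordinary hyperedges $e^{-\zeta}L_\s^0\le L_\s\le e^{\zeta}L_\s^0$. These hyperedges contain revealed bulk children, and they fall into three classes.

\medskip
\emph{(i) The revealed children carry both colors.} The spin of the root affects neither $\ell$ nor the indicator in (\ref{eq_bare}). Hence $L^0_+=L^0_-$.

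\medskip
\emph{(ii) The revealed children are all $-$.} Then $L^0_+=1$ and $L^0_-=1-\prod_i\eta_i$. From $\ln(1-y)\le-y$ we get $K(L^0_-,L^0_+)\le\prod_i\eta_i^2$. The types below $j$ have $\sum_{t<j}f_tq=c/(2k)$, so by (\ref{eq_hidden}) and (\ref{eq_rates}) the contribution of this class to $d\,\E_0K(L^0_-,L^0_+)$ is at most
\begin{equation}
d\left(\rho_--\frac{c(1-2\delta)}{2k}\right)^{k-1}\le(\kappa_-e^{-c}+o(1))\ln k\ .
\label{eq_minus}
\end{equation}

\medskip
\emph{(iii) The revealed children are all $+$.} The mass of this class under $d\,\Pp_0$ is at most
\begin{equation}
d\left(\rho_++\frac c{2k}\right)^{k-1}\le(\kappa_+e^c+o(1))\ln k\ .
\label{eq_plus}
\end{equation}
Here $L^0_-=\vp_j$, while $L^0_+$ is the conditional mean of $\vp_\ell$, with $\ell<j$ determined by the unrevealed children. In particular $L^0_+\le L^0_-$. Let $S_t$ be the sum of $\eta_i$ over the children of type $t$. Then
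\begin{equation}
L^0_+=\sum_{l=1}^{j-1}(\vp_l-\vp_{l-1})\Big(1-\prod_{i:\,l\le t_i<j}(1-\eta_i)\Big)
\ge\sum_{l=1}^{j-1}(\vp_l-\vp_{l-1})\Big(1-e^{-(S_l+\dots+S_{j-1})}\Big)\ .
\label{eq_Lplus}
\end{equation}

Conditionally on the revealed children being all $+$, each $S_t$ with $t<j$ is a sum of $k-1$ independent non-negative terms $X_i$. Its mean is $(k-1)f_0q/(\rho_++c/2k)=\Delta(1+O(1/k))$, and $\sum_i\E X_i^2\le4\delta\Delta$ by (\ref{eq_hidden}). For such a sum the inequality $e^{-y}\le1-y+y^2/2$, valid for $y\ge0$, bounds the probability of a downward deviation $u$ by $\exp(-u^2/(2\sum_i\E X_i^2))$. With $u=\Delta^2/2$, the conditional probability that $S_t<(1-\Delta)\Delta$ is at most $\exp(-\Delta^3/(32\delta))$. This is smaller than any power of $1/k$, since $\Delta^3/\delta$ is of order $\ln^2k$.

\medskip
\emph{The excluded set.} Let $\cE$ contain all the exceptional hyperedges. If $j\ge2$, add those of class (iii) for which $S_t<(1-\Delta)\Delta$ for some $t<j$. If $j=1$, add the whole class (iii), on which $L_+=0$ and $L_-\le2\delta^2$. In both cases (\ref{eq_plus}), $L_\s\le2$ and the bound $8^{-k}$ on exceptional hyperedges give
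\begin{equation}
\nu_\pm(\cE)=o(\delta)\ .
\end{equation}
In class (iii) outside $\cE$ we have $j\ge2$. The concavity of $1-e^{-y}$ turns (\ref{eq_Lplus}) into $L^0_+\ge(1-\Delta)\bvp_j$, where
\begin{equation}
\bvp_j=\sum_{l=1}^{j-1}(\vp_l-\vp_{l-1})\big(1-e^{-(j-l)\Delta}\big)
=\int_0^c\vp_{\lceil u/\Delta\rceil}\,e^{u-c}\,\dd u
\ \ge\ \max\big\{\bvp(c-\Delta),\,\delta^2(1-e^{-\Delta})\big\}\ .
\end{equation}
The second lower bound shows that $L_-\le RL_+$ and $L_-^0\le RL_+^0$ throughout $\cE^c$, with $R=(\ln k)^{12}$.

We claim that in class (iii) outside $\cE$, uniformly in $j$,
\begin{equation}
K(L^0_-,L^0_+)\le K(\vp(c),\bvp(c))+o(1)\ .
\label{eq_discrete}
\end{equation}
For $j=2$ the left-hand side is at most $\vp(\Delta)\ln R=o(1)$. For $j\ge3$, recall that $K(a,b)$ decreases with $b$ for $b\le a$, and that $K(a,b')\le K(a,b)+a\ln(b/b')$ for $b'\le b$. The error in (\ref{eq_discrete}) is thus at most
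\[
\vp(c)\ln\frac{\bvp(c)}{(1-\Delta)\bvp(c-\Delta)}\ .
\]
This is $O(\Delta)$, because $0\le\bvp(c)-\bvp(c-\Delta)\le\Delta\vp(c)$, $\vp(c)=O(c)$, and $\bvp(c-\Delta)$ is at least a positive constant times $c^2$ for $c\ge2\Delta$.

\medskip
\emph{The effect of $\xi$.} In class (i) we have $K(L_-,L_+)=O(\zeta^2)$, and $d\zeta^2=o(1)$. In classes (ii) and (iii) outside $\cE$, replacing $L^0$ by $L$ changes $K$ by $O(\zeta\ln R)$. These two classes have probability at most $2(0.51)^{k-1}$, and $d\,(0.51)^k\zeta\ln R=o(1)$.

\medskip
\emph{Conclusion.} Combining (\ref{eq_minus}), (\ref{eq_plus}) and (\ref{eq_discrete}) with the admissibility condition (\ref{eq_admissible}), we obtain
\begin{equation}
D\le\big[\kappa_+e^cK(\vp(c),\bvp(c))+\kappa_-e^{-c}+o(1)\big]\ln k\le(1-4\ve+o(1))\ln k\ .
\end{equation}
Lemma~\ref{lem_tail} with $s=(\ln k)^{-1/2}$ then gives
\[
P_-(\Lambda>k^{1-2\ve})\le o(\delta)+e^{-\ve\sqrt{\ln k}}=o(\delta)\ .
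\]
By the first formula in (\ref{eq_bayes}),
\begin{equation}
1-x_{j,n+1}\ge\frac{1-o(\delta)}{1+p_jk^{1-2\ve}}\ .
\end{equation}
For a layer $p_jk^{1-2\ve}=k^{-2\ve}\ln^2k=o(\delta)$, so $x_{j,n+1}\le\delta$. For the bulk the right-hand side exceeds $k^{-1+\ve}$. \hfill$\square$

\medskip
The bound $\delta$ is reproduced without deterioration from one layer to the next. Since $x_{t,n}$ is non-increasing in $n$, induction gives $x_{t,n}\le\delta$ for $t\le\min(n,J)$, and then
\begin{equation}
x_{B,J+1}\le1-k^{-1+\ve}\ .
\label{eq_bulk}
\end{equation}

\subsection{The collapse of the correlations}

The gain in (\ref{eq_bulk}) is small, but it is multiplied by the number of bulk vertices in a hyperedge.

\begin{lemma}
\label{lem_collapse}
Uniformly in $t$, $\s$ and $y\in[0,1]$, \ $d\,F_{t,\s}(1,\dots,1,1-y)=O(e^{-ky/4}\ln k)$.
\end{lemma}

\noindent\emph{Proof.} We evaluate (\ref{eq_F}) on the channel that reveals all the spins of the layers and erases each bulk spin with probability $y$. On exceptional hyperedges $|L_\s-1|\le1$. On ordinary ones $\w^0\ne1$ requires that no bulk child is $-$, or that all the children are $-$. Therefore
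\[
|L_\s-1|\le2\zeta+\prod_{i:\,t_i=B}(1-\eta_i)+\prod_i\eta_i\ .
\]
For a bulk child $\E\eta_i^2=p_B-yp_B(1-p_B)$ and $\E(1-\eta_i)^2=1-p_B-yp_B(1-p_B)$. Since $f_Bp_B(1-p_B)\ge1/5$, we find
\[
F_{t,\s}\le8^{-k}+12\zeta^2+3\left(\rho_++\frac T{2k}-\frac y5\right)^{k-1}+3\left(\rho_--\frac y5\right)^{k-1}.
\]
The claim follows from (\ref{eq_rates}) and from $2^k\zeta^2=(0.72)^k\le e^{-k/4}$. \hfill$\square$

\medskip
Take $y=k^{-1+\ve}$. For large $k$ we have $4d\sum_\s F_{t,\s}(1,\dots,1,1-y)\le1/4$, so (\ref{eq_bulk}) and Lemma~\ref{lem_poly} give $\max_tx_{t,J+2}\le1/4$. Next suppose that $x^*=\max_tx_t\le1/2$. Since $F_{t,\s}$ has non-negative coefficients and no constant term,
\[
F_{t,\s}(x)\le2x^*F_{t,\s}(\tfrac12,\dots,\tfrac12)\le2x^*F_{t,\s}(1,\dots,1,1-y)\ .
\]
Each further generation thus divides $\max_tx_{t,n}$ by at least $2$. This proves the decay stated in Theorem~\ref{th_tree}.

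\subsection{An explicit profile}
\label{sec_profile}

It remains to exhibit admissible profiles. Choose $T>0$ and $0<\lambda<1$, write $A=1-e^{-T/2}$, and take
\begin{equation}
\vp(c)=\frac{1-e^{-c/2}}A\ ,\qquad\kappa_+=2\lambda A\ ,\qquad\kappa_-=\frac34\lambda\ .
\end{equation}
With $u=e^{-c/2}$ one finds $\bvp=(1-u)^2/A$. The bracket in (\ref{eq_admissible}) equals $3\lambda/4$ at $c=0$, and for $c>0$ it is
\begin{equation}
\lambda\left[\frac{2(1-u)(-\ln(1-u)-u)}{u^2}+\frac34u^2\right]
=\lambda\left[1-\frac{2(1-u)}{u^2}\,g(u)\right],\qquad
g(u)=u+\ln(1-u)+\frac{u^2(4-3u^2)}{8(1-u)}\ .
\end{equation}
Now $g(0)=0$ and
\begin{equation}
g'(u)=\frac{u^2(2-3u)^2}{8(1-u)^2}\ge0\ .
\end{equation}
The bracket is therefore at most $\lambda<1$, and the profile is admissible. Its constant $\kappa=\lambda\sqrt{3A/2}$ tends to $\sqrt{3/2}$ as $\lambda\to1$ and $T\to\infty$. This completes the proof of Theorem~\ref{th_tree}.

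\section{Results on finite hypergraphs}
\label{sec_finite}

A computation on the tree does not exclude that $\mu$ is dominated by another phase, for instance one with different magnetizations. We now rule this out and prove Theorem~\ref{th_graph}. Here $k$ is large and fixed, and the constants in estimates involving $N$ may depend on it. We write $\pi=\prod_i\pi_{t_i}$ and $\|\cdot\|$ for the maximum norm.

\subsection{The first moment}

Let $m_t$ be the fraction of $-$ spins of $\us$ in the block $t$. Let $\E_m$ be the average over $k$ independent pairs (type, spin), with types drawn from $(f_t)$ and a spin of type $t$ equal to $-$ with probability $m_t$. The mean weight of a random hyperedge is $\Omega(m)+O(1/N)$, where $\Omega(m)=\E_m\w$. By (\ref{eq_flat}), $\Omega(p)=1$ and $\nabla\Omega(p)=0$. We claim that
\begin{equation}
\alpha\,(\Omega(m)-1)\le f_0\|m-p\|^2\qquad\text{for all }m\in[0,1]^{B}\ .
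\label{eq_Omega}
\end{equation}

Define $\Theta=\I[\text{all spins are }-]+1-\vp_\ell$, which equals $1-\w^0$ on ordinary hyperedges. Its mean
\[
\E_m\Theta=\Big(\sum_tf_tm_t\Big)^k+\sum_{j=0}^J(\vp_{j+1}-\vp_j)\Big(1-\sum_{t>j}f_tm_t\Big)^k
\]
is convex in $m$, and $\E_p\Theta\le\zeta$. Let $\xi'=\xi$ on ordinary hyperedges and $\xi'=0$ on exceptional ones, so that $\E_m\xi'$ is affine in $m$. Expanding $e^\xi$ gives
\[
\w-1=\xi'-\Theta+\cR\ ,\qquad|\cR|\le\Gamma=\zeta^2+\zeta\Theta+3\,\I[\text{exceptional}]\ ,\qquad\E_p\Gamma\le5\zeta^2\ .
\]
Consider a line $m=p+zv$ with $\|v\|=1$, and put $z_0=q/k$. For complex $|z|\le z_0$ the density of $\E_m$ with respect to $\E_p$ has modulus at most $(1+1/k)^k\le e$. The polynomial $z\mapsto\E_m\cR$ is thus bounded by $5e\zeta^2$ on this disc. By Cauchy's estimate and the Schwarz lemma it differs there from its tangent at $0$ by at most $15e\zeta^2|z|^2/z_0^2$. The concave function $\E_m(\xi'-\Theta)$ lies below its own tangent, and the two tangents add up to zero. Hence
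\[
\Omega(m)-1\le15e\,\zeta^2z^2/z_0^2\qquad\text{for }0\le z\le z_0\ .
\]
For $z>z_0$ we use the concave function $U(z)=\E_m(\xi'-\Theta+\Gamma)$, which satisfies $\Omega-1\le U\le\Omega-1+2\E_m\Gamma$. It has $U(0)\ge0$ and $U(z_0)\le25e\zeta^2$, so $U(z)\le25e\zeta^2z/z_0$. Since $\alpha\zeta^2$ is exponentially small in $k$, while $f_0z_0^2$ is only polynomially small, (\ref{eq_Omega}) follows.

By Hoeffding's inequality the $\pi$-probability of the fractions $m$ is $O(e^{-2Nf_0\|m-p\|^2})$. With (\ref{eq_Omega}), their contribution to $\E Z$ is
\begin{equation}
O\big(e^{-Nf_0\|m-p\|^2}\big)\ .
\label{eq_first}
\end{equation}
In particular $\E Z\le N^{O(1)}$.

\subsection{The second moment}

Let $\cS$ be the set of configurations whose number of $-$ spins in each block $t$ is the integer part of $p_t$ times the size of the block. The law $\pi$ is constant on $\cS$, and $\pi(\cS)\ge N^{-O(1)}$. For $0\le r\le M$ let
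\[
Y_r=\frac1{|\cS|}\sum_{\us\in\cS}\ \prod_{a\le r}\w(\us_{\partial a})\ ,
\]
so that $Z\ge\pi(\cS)Y_M$. We denote by $\langle\cdot\rangle_r$ the corresponding Gibbs average over one or two replicas in $\cS$.

For two configurations in $\cS$ let $x_t\in[-1,1]$ be their empirical correlation coefficient in the block $t$. Their joint empirical law in this block is $\pi_t(\s)\pi_t(\s')(1+x_t\chi_t(\s)\chi_t(\s'))+O(1/N)$. By the method of types and Pinsker's inequality, two independent uniform elements of $\cS$ have correlations $x$ with probability at most
\[
N^{O(1)}e^{-NQ(x)}\ ,\qquad Q(x)=8\sum_tf_tp_t^2(1-p_t)^2x_t^2\ .
\]
The mean product of their weights on a random hyperedge is $1+F(x)+O(1/N)$. Here $F$ is defined as in (\ref{eq_F}), but from the expansion of $\w$ in all its $k$ spins. By (\ref{eq_flat}) it contains only monomials of degree at least two. Parseval's identity in the first spin gives $F(x)\le\max_{t,\s}F_{t,\s}(x)$ for $x\in[0,1]^B$.

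We can now apply Lemma~\ref{lem_collapse}. If $|x_B|\le1/2$, then $\alpha|F(x)|\le4\|x\|^2\alpha F(1,\dots,1,\frac12)$. The coefficient of $\|x\|^2$ is exponentially small in $k$, whereas $Q(x)\ge f_0q^2\|x\|^2$. If $|x_B|>1/2$, then $\alpha|F(x)|=O(\ln k/k)$ and $Q(x)\ge1/10$. In both cases $\alpha|F|\le Q/2$. Summing over the polynomially many values of $x$, we obtain
\begin{equation}
\E\big[Y_r^2\,\langle e^{NQ/2}\rangle_r\big]\le N^{O(1)}\qquad\text{uniformly in }r\le M\ .
\label{eq_second}
\end{equation}

\subsection{A lower bound on the partition function}

Because of the hard constraints, the concentration of $\ln Z$ does not follow from a bounded difference inequality. We add instead the hyperedges one at a time. Let $V_r=-\ln Y_r$. By (\ref{eq_second}), Markov's inequality, a union bound and Jensen's inequality, there is a constant $C$ such that, with high probability,
\begin{equation}
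N\langle Q\rangle_r\le C\ln N+4V_r\qquad\text{for all }r\le M\text{ with }Y_r>0\ .
\label{eq_overlap}
\end{equation}
Let $r_*$ be the first index at which this inequality fails or $V_r>N^{1/4}$. For $r<r_*$ the quantity $u_r=\langle Q\rangle_r+1/N$ is $O(N^{-3/4})$.

Condition on the first $r<r_*$ hyperedges, and let $X=Y_{r+1}/Y_r\in[0,2]$ be the Gibbs average of the next weight. Then
\begin{equation}
\E X=1+O(1/N)\ ,\qquad\E(X-1)^2=\langle F\rangle_r+O(1/N)=O(u_r)\ ,\qquad\Pp(X<\vp_1q/4)=O(u_r^2)\ .
\label{eq_step}
\end{equation}
Only the last estimate needs an explanation. For two independent uniform vertices $i,i'$ of given types, $\langle\I[\s_i\ne\s_{i'}]\rangle_r$ has mean at least $q$ and variance $O(\langle\|x\|\rangle_r+1/N)=O(\sqrt{u_r})$. It is therefore below $q/2$ with probability $O(\sqrt{u_r})$. Since $\w\ge\vp_1/2$ on bichromatic configurations, $X<\vp_1q/4$ forces this event for each of four disjoint pairs in the new hyperedge. The law of these eight vertices is at most twice that of eight independent ones, which gives the bound $O(u_r^2)$.

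The sum of $u_r^2$ over $r<r_*$ is $O(N^{-1/2})$. With high probability all these steps therefore have $X\ge\vp_1q/4$, and then
\[
V_{r+1}-V_r\le(1-X)+C'(1-X)^2
\]
for a constant $C'$. By (\ref{eq_step}) the right-hand side has conditional mean and conditional variance $O(u_r)$. Its centered partial sums, stopped at $r_*$, form a martingale of variance $O(N^{1/4})$. By Doob's inequality they stay below $N^{1/5}$ with high probability. Using (\ref{eq_overlap}) for the conditional means, we get
\[
V_r\le N^{1/5}+\frac{O(1)}N\sum_{r'<r}\big(\ln N+\max(V_{r'},0)\big)\qquad\text{for }r\le\min(r_*,M)\ .
\]
Gronwall's inequality yields $V_r=O(N^{1/5})$ on this range. With high probability the process is thus never stopped, and
\begin{equation}
Z\ge e^{-N^{1/3}}\ .
\label{eq_lower}
\end{equation}
Together with $\E Z\le N^{O(1)}$, this proves that $N^{-1}\ln Z\to0$.

\subsection{The point-to-set correlations}

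Fix $n\ge J+2$, $\epsilon>0$ and a large degree cutoff. Suppose that the depth $n$ neighborhood of $i$ is a tree whose degrees are all below the cutoff. We then set $h_i=4(\eta_i-p_{t_i})^2$, where $\eta_i$ is the conditional probability under $\mu$ that $\s_i=-$ given the spins at distance at least $n$. This coincides with the posterior of the broadcast process on that neighborhood. Otherwise we set $h_i=4$. With $H=N^{-1}\sum_ih_i$ we have $C_n(G)\le\E_\mu H$. We claim that for some $b>0$
\begin{equation}
\E\sum_{\us}\pi(\us)\prod_a\w(\us_{\partial a})\ \I[H>2^{J-n}+\epsilon]\le e^{-bN}\ .
\label{eq_planted}
\end{equation}

By (\ref{eq_first}) the configurations with $\|m-p\|>\tau$ contribute an exponentially small amount for any fixed $\tau>0$, and the others have total weight $N^{O(1)}$. Fix one of the latter, and tilt the law of $G$ by $\prod_a\w(\us_{\partial a})$. The hyperedges remain independent, each being chosen with probability proportional to its weight. By (\ref{eq_flat}), as $N\to\infty$ and then $\tau\to0$, the neighborhood of a uniform vertex, with its types and spins, converges in law to the broadcast process. On the tree Theorem~\ref{th_tree} gives
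\[
4\sum_tf_tp_t(1-p_t)x_{t,n}\le2^{J-n}\ .
\]
The tilted mean of $H$ is thus at most $2^{J-n}+\epsilon/2$ for a large enough cutoff, a small enough $\tau$ and large $N$. Thanks to the cutoff, changing one hyperedge modifies a bounded number of the $h_i$. McDiarmid's inequality then makes a deviation $\epsilon/2$ exponentially unlikely, which proves (\ref{eq_planted}).

The left-hand side of (\ref{eq_planted}) is $\E[Z\,\mu(H>2^{J-n}+\epsilon)]$. By (\ref{eq_lower}) and Markov's inequality, $\mu(H>2^{J-n}+\epsilon)$ tends to zero in probability. Since $H\le4$ and $\epsilon$ is arbitrary, Theorem~\ref{th_graph} follows.

\section{Discussion}
\label{sec_discussion}

The scale $2^{k-1}\ln k/k$, with its constant, is not a barrier for biased measures on hypergraph bicolorings. For $1<\kappa<\sqrt{3/2}$ and large $k$, the density $\kappa2^{k-1}\ln k/k$ lies beyond the dynamic and rigidity thresholds of the uniform measure, beyond the threshold of~\cite{BS2}, and beyond the bound (\ref{eq_BRS}). The layered measure is nevertheless unclustered there. This requires only a magnetization of order $1/k$ and strong fields on a fraction of order $1/\ln^2k$ of the vertices.

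We do not claim that $\sqrt{3/2}$ is optimal. Theorem~\ref{th_tree} holds up to the supremum of $\kappa$ over all admissible profiles, and the profile of Section~\ref{sec_profile} was chosen because it can be checked in closed form. We have not determined that supremum, nor proved an upper bound for general local biases. Layers of both polarities, or the longer interactions of~\cite{BS2}, might bring further gains. Our estimates also require very large $k$, and say nothing about the values simulated in~\cite{BRS}.

The construction uses the freedom to trade one family of monochromatic hyperedges against the other. It has no direct counterpart for $k$-SAT or NAE-$k$-SAT with random signs, where a magnetization does not affect the constraints, and it leaves open the case of spin-flip symmetric biases of longer range.

Finally, our results are static. The conjecture of~\cite{CR} and the theorem of~\cite{GSZ} suggest that a reversible dynamics could sample the layered measure throughout the range of Theorem~\ref{th_tree}. Proving this would be a natural continuation.

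\end{document}
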